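\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\T}{\mathcal T}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
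\newcommand{\cyc}{\mathop{\mathfrak S}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\begin{center}
  \LARGE\bfseries The homogeneous geometries of cyclic type
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  We classify the homogeneous Riemannian structures of
  Tricerri--Vanhecke types $\T_2$ and $\T_1+\T_2$, with no restriction
  on the dimension, the transitive group or the isotropy.  Each one is
  built, in an essentially unique way, from a reductive Lie algebra
  with an involution of its compact part, a self-adjoint
  representation and an extension of Heisenberg kind.  We deduce that
  a complete simply-connected manifold with such a structure is
  naturally reductive unless it has exponential volume growth, and
  that the compact ones are the torus bundles with parallel curvature
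  over symmetric spaces.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}
\label{sec:intro}

A description of a Riemannian manifold $M$ as a homogeneous space
$G/H$, with reductive decomposition $\g=\h+\m$, gives rise to a
tensor~$S$, the difference between the Levi-Civita and the canonical
connections.  Ambrose and Singer~\cite{AS} found the equations that
single out these homogeneous tensors.  Tricerri and
Vanhecke~\cite{TV} sorted them into types, using the three irreducible
components $\T_1$, $\T_2$, $\T_3$ of $TM\otimes\Lambda^2TM$.
Symmetric spaces are the case $S=0$.

Two problems come with this theory.  One may fix the manifold and ask
for its homogeneous tensors and their types.  This was carried out for
real hyperbolic space by Castrill\'on L\'opez, Gadea and
Swann~\cite{CGS}, and for complex hyperbolic space in~\cite{CC}.  Or
one may fix the type and ask for all the manifolds.  A non-zero tensor
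of type $\T_1$ occurs only on real hyperbolic space~\cite{TV}.  Type
$\T_3$ is natural reductivity, which has a developed structure theory,
see~\cite{Gordon,Storm}.  The remaining basic type $\T_2$ lies in the
\emph{cyclic} type $\T_{1+2}=\T_1+\T_2$, defined by the vanishing of a
cyclic sum:
\begin{equation}
  \label{eq:cyclic}
  \cyc_{X,Y,Z}\langle[X,Y]_\m,Z\rangle=0,\qquad X,Y,Z\in\m.
\end{equation}
It is the case where $G$ is also unimodular.  On a homogeneous spin
manifold, type $\T_2$ is the condition for the Dirac operator to have
the same expression as on a symmetric space~\cite{GGO-spin}.

Cyclic structures have been classified in several special situations.
In dimension at most four this was done by Kowalski and
Tricerri~\cite{KT} for $\T_2$, and by Gadea, Gonz\'alez-D\'avila and
Oubi\~na~\cite{GGO} for~$\T_{1+2}$.  The case of trivial isotropy is
settled in~\cite{GGO-groups,ABB}, and that of nilmanifolds in recent
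work of Wang, Yan and Zhang~\cite{WYZ}.  Compact semi-simple groups
lead to symmetric pairs~\cite{GGO-spin}.  For non-compact semi-simple
groups there are families of examples, on $3$-symmetric
spaces~\cite{GGO} and on bundles with symmetric base and
fibre~\cite{GGO-spin}.

Here we solve the general problem.  To state the answer, write
$\z(\cdot)$ for the centre of a Lie algebra, and let a \emph{datum}
consist of the following.
\begin{itemize}
\item[(D1)] A real reductive Lie algebra with a symmetric
  decomposition $\g_0=\fk+\p$, and an invariant symmetric form $\beta$
  that is negative definite on $\fk$, positive definite on $\p$ and
  has $\beta(\fk,\p)=0$.
\item[(D2)] A $\beta$-orthogonal symmetric decomposition $\fk=\h+\q$,
  and a $\beta$-symmetric endomorphism $E$ of $\p$, with $1+E>0$, that
  commutes with $\ad\h$ and anti-commutes with $\ad\q$.
\item[(D3)] Two Euclidean $\g_0$-modules $V$ and $W$, on which $\h$
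  acts skew-symmetrically, $\p$ symmetrically and $\q$ trivially, with
  $\h$ also trivial on~$W$.  Thus $W$ is an orthogonal sum of weight
  spaces $W_\alpha$, for real characters $\alpha$ of~$\g_0$.
\item[(D4)] A linear map $J\colon W\to\z(\h)$ such that, for
  $w\in W_\alpha$,
  \begin{itemize}
  \item[(a)] $J_wP+PJ_w=\alpha(P)J_w$ on $V$, for all $P\in\p$;
  \item[(b)] if $\alpha\ne0$ then $J_w\in\z(\g_0)$, and if $\alpha=0$
    then the endomorphism $(3+E)\ad J_w$ of $\p$ commutes with
    $\ad\q$.
  \end{itemize}
\end{itemize}
Let $\g=\h+\q+\p+V+W$, and let $Q$ be the orthogonal sum of the forms
$0$ on $\h$, $-2\beta$ on $\q$, $\beta((1+E)\cdot,\cdot)$ on $\p$ and
the given inner products on $V$ and~$W$.  Add to the bracket of
$\g_0\ltimes(V+W)$ the $W$-valued two-form $\omega$ defined below,
and choose the complement~$\m$ as follows:
\begin{equation}
  \label{eq:model}
  Q(\omega(x,y),w)=-2Q([J_w,x],y),\qquad
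  \m=\q+\p+V+\{w+J_w:w\in W\}.
\end{equation}
On $\q$, the form $\omega$ defines a parallel $W_0$-valued two-form on
the simply-connected symmetric space of $(\fk,\h)$.  Its integrals
over two-spheres form the \emph{period group} $\Gamma\subset W_0$.  A
datum is \emph{reduced} if it satisfies the three normalisations of
Section~\ref{sec:models}, which serve only to remove repetitions.

\begin{theorem}
  \label{thm:main}
  For each datum, $\g=\h+\m$ is a reductive decomposition
  satisfying~\eqref{eq:cyclic}.  This construction is a bijection
  between the isomorphism classes of
  \begin{itemize}
  \item[\upshape(i)] reduced data with discrete period group, and
  \item[\upshape(ii)] connected, simply-connected, complete Riemannian
    manifolds with a homogeneous structure of type~$\T_{1+2}$.
  \end{itemize}
  The structure has type $\T_2$ if and only if $\p$ acts on $V+W$ with
  trace zero.  Without the condition on periods, reduced data classify
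  the local structures of type~$\T_{1+2}$.
\end{theorem}

The conditions on $E$ and $J$ can be solved in terms of classical
lists.  In particular, the non-zero blocks of $E$ are given by an
irreducible non-Riemannian semi-simple symmetric pair and a number in
$(0,1)$.  The theorem also yields a purely geometric statement.

\begin{corollary}
  \label{cor:geom}
  A complete simply-connected manifold with a homogeneous structure of
  type $\T_{1+2}$ has exponential volume growth or is naturally
  reductive.  The compact ones are exactly the simply-connected
  principal torus bundles over compact simply-connected symmetric
  spaces, with the metric defined by an invariant metric on the torus
  and a connection with parallel curvature.
\end{corollary}

Section~\ref{sec:cyclic} fixes notation and shows how
equation~\eqref{eq:cyclic} interacts with an ideal.  The construction
above is verified in Section~\ref{sec:models}.  We then take an
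arbitrary solution apart.  Its nilradical is found in
Section~\ref{sec:nil}, the algebras of compact type are treated in
Section~\ref{sec:compact} and the reductive ones in
Section~\ref{sec:reductive}.  The main difficulty lies there: one has
to find a Cartan decomposition that is compatible both with $\m$ and
with the metric.  Theorem~\ref{thm:main} is proved in
Section~\ref{sec:class}.  In Section~\ref{sec:cons} we solve for $E$
and~$J$ and prove Corollary~\ref{cor:geom}.

\section{The cyclic equation}
\label{sec:cyclic}

A \emph{triple} $(\g,\h,\m)$ is a real Lie algebra $\g=\h\oplus\m$,
with $\h$ a subalgebra and $[\h,\m]\subset\m$, together with an
$\h$-invariant inner product on~$\m$.  We require $\ad\h$ to preserve
some inner product on~$\g$.  This is automatic if the triple is
\emph{effective}, that is, if $\h$ acts faithfully on~$\m$.  We write
$Q$ for the extension of the inner product to a form on $\g$ with
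kernel~$\h$.  The triple is \emph{cyclic} if \eqref{eq:cyclic} holds.
The fixed vectors in an $\h$-module $U$ are denoted~$U^\h$, and
$\{A,B\}=AB+BA$.

The \emph{model} of a triple is the Euclidean space $\m$ with the
tensors $[X,Y]_\m$ and $\ad[X,Y]_\h|_\m$.  Up to sign these are the
torsion and curvature of the canonical connection.  For an effective
triple the holonomy algebra is $\hol=[\m,\m]_\h$, and the ideal
$\hol+\m$ of $\g$, the \emph{transvection algebra}, depends only on
the model.  We use the following standard facts~\cite{TV,Tricerri}.
Germs of homogeneous structures correspond bijectively to models, up
to isomorphism.  A structure on a complete simply-connected manifold
is determined by its model.  The model of an effective triple comes
from such a manifold if and only if $\h$ generates a closed subgroup
$H$ of the simply-connected group $G$ of~$\g$, and then $M=G/H$.
Finally, type $\T_{1+2}$ means that the triple is cyclic, and type
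$\T_2$ that in addition $\g$ is unimodular~\cite{GGO}.

As in \cite{Gordon,CGS}, we describe parts of $\m$ as graphs.  Let
$\varphi\colon\g\to\h$ be the $\h$-equivariant map with
$x+\varphi x\in\m$.  Then \eqref{eq:cyclic} reads
\begin{equation}
  \label{eq:graph}
  \cyc Q([x,y],z)+2\Phi(x,y,z)=0,\qquad
  \Phi(x,y,z)=\cyc Q([\varphi x,y],z),
\end{equation}
for all $x,y,z\in\g$.

\begin{lemma}
  \label{lem:Phi}
  Let $U\subset\g$ be an $\h$-module with $U\cap\h=0$.  Put
  $U^0=U\cap\ker\varphi$ and let $U^1$ be its orthogonal complement
  in~$U$.  For $x\in U^1$, the value $\Phi(x,y,z)$ is
  $Q([\varphi x,y],z)$ if $y,z\in U^0$, and is $3Q([\varphi x,y],z)$
  if $y,z\in U^1$.  If $\Phi$ vanishes on $U$, then $\varphi(U)$ acts
  trivially on $U$ and lies in $\z(\h)$.
\end{lemma}

\begin{proof}
  The first formula is clear.  On $U^1$ the map $\varphi$ is injective
  and $\varphi[\varphi x,y]=[\varphi x,\varphi y]$.  So
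  $Q([\varphi x,y],z)$ is totally skew there, which gives the second.
  If $\Phi=0$ on $U$, then $\varphi(U)$ kills $U^0$ and~$U^1$.  It is
  thus an Abelian ideal of the compact algebra $\h$, and so central.
\end{proof}

Any subalgebra of $\g$ containing $\h$ inherits a cyclic triple.  So
does any quotient:

\begin{lemma}
  \label{lem:ideal}
  Let $(\g,\h,\m)$ be cyclic, let $\fj$ be an ideal of $\g$ and put
  $\fb=\{X\in\m:Q(X,\fj)=0\}$.  Then the images of $\h$ and $\fb$ make
  $\g/\fj$ a cyclic triple.  For $X,Y\in\fb$ and $u,v\in\fj$,
  \begin{equation}
    \label{eq:ideal}
    Q([X,u],v)=Q(u,[X,v]),\qquad Q([X,Y],u)=-2Q([\varphi u,X],Y).
  \end{equation}
\end{lemma}

\begin{proof}
  The space $\fb$ is an $\h$-invariant complement to the subalgebra
  $\h+\fj$, and is orthogonal to it.  The three assertions are
  \eqref{eq:graph} with three, one and two arguments in $\fb$ and the
  others in~$\fj$.
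\end{proof}

\section{The models}
\label{sec:models}

\begin{lemma}
  \label{lem:jacobi}
  Suppose \textup{(D1)--(D3)} and a linear map $J\colon W\to\z(\h)$
  are given.  The bracket defined by~\eqref{eq:model} satisfies the
  Jacobi identity if and only if \textup{(D4)} holds.  In that case
  $(\g,\h,\m)$ is a cyclic triple.
\end{lemma}

\begin{proof}
  For $w\in W_\alpha$ put $\omega_w=Q(\omega,w)$.  The Jacobi identity
  says that
  \[
    \cyc\omega_w([x,y],z)=\cyc\alpha(x)\omega_w(y,z)
    \qquad\text{on }\g_0\ltimes V.
  \]
  This holds if an argument lies in $\h$, because $\omega_w$ is
  $\h$-invariant and vanishes on~$\h$.  It is trivial if exactly one
  or three arguments lie in~$V$.  With two arguments in $V$ it is~(a).
  There remain the arguments in $\q+\p$.

  If $\alpha\ne0$, take $x$ central with $\alpha(x)\ne0$.  The
  identity then forces $\omega_w=0$ on $\g_0$, which means that $J_w$
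  is central.  This is also sufficient.  If $\alpha=0$, all terms
  vanish except for arguments $U\in\q$ and $P,P'\in\p$.  Regarding
  elements of $\fk$ as operators on~$\p$, we have
  \begin{align*}
    \cyc Q([J_w,[P,P']],U)
    &=\beta\bigl((2[J_w,U]+(1+E)J_wU-U(1+E)J_w)P,P'\bigr)\\
    &=\beta\bigl([(3+E)J_w,U]P,P'\bigr).
  \end{align*}
  This gives~(b).

  We now check~\eqref{eq:cyclic}.  On $(U,P,P')$ the cyclic sum is
  $\beta((\{1+E,U\}-2U)P,P')=0$.  With one argument in $\q+\p$ and two
  in $V$, or two in the graph of $J$, it vanishes because $\q+\p$ acts
  symmetrically.  On $(x,y,w+J_w)$ with $x,y\in\q+\p+V$ it is
  $\omega_w(x,y)+2Q([J_w,x],y)=0$.  In the other cases each term is
  zero.
\end{proof}

\begin{lemma}
  \label{lem:periods}
  For any datum, $H$ is closed in the simply-connected group $G$ if
  and only if $\Gamma$ is discrete.
\end{lemma}

\begin{proof}
  On $\g_0$, the cocycle $\omega$ has values in the trivial module
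  $W_0$ and vanishes on $\z(\g_0)$.  By Whitehead's lemma,
  $\omega(X,Y)=\chi([X,Y])$ for a linear map $\chi\colon\g_0\to W_0$.
  The homomorphism $X\mapsto X+\chi X$ writes $G$ as $G_0\ltimes N$,
  with $G_0$ simply-connected and $N=\exp(V+W)$.  The subgroups
  $H_0\subset K\subset G_0$ generated by $\h\subset\fk$ are closed,
  and $K$ is simply-connected.  Now $\chi|_\h$ is a character, and $H$
  is the image of the universal cover of $H_0$ in the closed subgroup
  $H_0\times W_0$, under the map integrating $X\mapsto(X,-\chi X)$.
  Thus $H$ is closed exactly when the integrals of $\chi$ over loops
  in $H_0$ form a closed subgroup of~$W_0$.  By Stokes' theorem and
  the isomorphism $\pi_2(K/H_0)\cong\pi_1(H_0)$, this subgroup
  is~$\Gamma$.  Being countable, it is closed only if it is discrete.
\end{proof}

Since $E^2$ commutes with $\fk$, the image $E\p$ is a $\fk$-module.
We call a datum \emph{reduced} if
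\begin{itemize}
\item[(R1)] $\q$ fixes no non-zero vector of $E\p$, and
  $\q\cap\z(\fk)\subset[E\p,E\p]$;
\item[(R2)] $V$ has no one-dimensional submodule, and
  $\p\cap\z(\g_0)$ acts faithfully on $V+W$;
\item[(R3)] $\h$ acts faithfully on $\m$, and $\h=[\m,\m]_\h+J(W)$.
\end{itemize}
An \emph{isomorphism} of data consists of an isomorphism of the
algebras $\g_0$ and isometries of the modules that respect all the
objects.  The form $\beta$ need only be respected on the ideal
generated by $\q+\p$, since the rest of it is never used.

For example, $\g_0=\p=\bR$, $V=0$ and $W=W_\alpha$, $\alpha\ne0$, give
the solvable description of real hyperbolic space.  Taking
$\g_0=\h$ gives the nilmanifolds of~\cite{WYZ}.  The bundles
of~\cite{GGO-spin} have $E=0$ and $V=W=0$.  For
$\g_0=\mathfrak{sl}(2,\bR)$ and $\h=V=W=0$, varying $\beta$ and $E$
gives the cyclic left-invariant metrics on the universal cover of
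$SL(2,\bR)$.

\section{The nilradical}
\label{sec:nil}

Let $(\g,\h,\m)$ be an effective cyclic triple with nilradical~$\n$.
Elements of $\h$ act semi-simply, so $\h\cap\n=0$ and $Q$ is definite
on~$\n$.  Let $\fb$ be as in Lemma~\ref{lem:ideal} for $\fj=\n$.  We
identify the reductive algebra $\bar\g=\g/\n$ with the vector space
$\h+\fb$.

\begin{proposition}
  \label{prop:nil}
  The map $\rho(X)=\ad X|_\n$, $X\in\h+\fb$, is a representation of
  $\bar\g$, faithful on $\z(\bar\g)$, with $\rho(\h)$ skew and
  $\rho(\fb)$ symmetric.  Let $W$ be the sum of its one-dimensional
  submodules and $V$ the orthogonal complement.  Then $\varphi(V)=0$,
  the map $J=\varphi|_W$ has values in $\z(\h)$, and the bracket of
  $\g$ is that of $\bar\g\ltimes(V+W)$ plus the form $\omega$
  of~\eqref{eq:model}.
\end{proposition}

When $\fb=0$, the conclusion that $\n$ is two-step with commuting
operators $J_w$ is the theorem of~\cite{WYZ}.

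\begin{proof}
  Put $\n'=[\n,\n]$ and let $\n_1$ be its orthogonal complement
  in~$\n$.  For $u\in\n_1$, Lemma~\ref{lem:ideal} with $\fj=\n'$ shows
  that $\ad(u+\varphi u)$ is symmetric on~$\n'$.  On the quotients of
  the lower central series it acts as $\ad\varphi u$, so its spectrum
  is imaginary.  Hence it vanishes on~$\n'$.  The semi-simple operator
  $\ad\varphi u$ is then nilpotent on $\n'$, so it too vanishes there,
  and $[u,\n']=0$.  As $\n_1$ generates $\n$, the ideal $\n'$ is
  central in~$\n$.

  By~\eqref{eq:graph}, $\Phi$ now vanishes on $\n_1$ and on~$\n'$.
  Lemma~\ref{lem:Phi} gives $\varphi(\n)\subset\z(\h)$, and shows that
  $\varphi(\n_1)$ kills $\n_1$, hence all of $\n$, and that
  $\varphi(\n')$ kills~$\n'$.  Taking two arguments of
  \eqref{eq:graph} in $\n_1$ and one in $\n'$, we get
  \begin{equation}
    \label{eq:nil}
    Q([u,v],w)=-2Q([\varphi w,u],v),\qquad u,v,w\in\n,
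  \end{equation}
  both sides being zero in the other cases.  Thus $\n^\h$ is central
  in $\n$ and $\n'$ is orthogonal to $\n\cap\ker\varphi$.  Since
  $\varphi$ kills $[\h,\n]$, every vector of $\n$ orthogonal to
  $\n\cap\ker\varphi$ lies in~$\n^\h$.

  For $X,Y\in\h+\fb$, let $\omega(X,Y)$ be the $\n$-component of
  $[X,Y]$.  By~\eqref{eq:ideal},
  \begin{equation}
    \label{eq:omega}
    Q(\omega(X,Y),w)=-2Q([\varphi w,X],Y),\qquad w\in\n.
  \end{equation}
  So $\omega$ has values in $\n^\h$, which is central in~$\n$.  It
  follows that $\rho$ is a representation and $\omega$ is a cocycle.
  The symmetry of $\rho(\fb)$ is~\eqref{eq:ideal}, and implies that
  $\n$ is an orthogonal sum of irreducible submodules.  If
  $X\in\z(\bar\g)$ has $\rho(X)=0$, then $\bR X+\n$ is a nilpotent
  ideal, so $X=0$.

  On the submodule $\n'$ the algebra $\h$ acts trivially.  So $\bar\g$
  acts there as a Lie algebra of symmetric operators, which must
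  commute, and $\n'\subset W$.  By~\eqref{eq:nil}, we then have
  $\varphi(V)\subset\ker\rho$.  Let $\fd$ be an ideal of $\bar\g$
  complementary to $\ker\rho$.  It commutes with $\varphi(V)$, so
  by~\eqref{eq:omega} the $V$-component $\omega_V$ vanishes when an
  argument lies in~$\fd$.  The cocycle identity on $(X,Y,Y')$, with
  $X\in\fd$, reduces to $\rho(X)\omega_V(Y,Y')=0$.  As $V$ has no
  invariant vectors, $\omega_V=0$.  Hence $\varphi(V)$ kills $\fb$ as
  well as $\n$, and is zero by effectiveness.  Equations
  \eqref{eq:nil} and~\eqref{eq:omega} now give the bracket.
\end{proof}

\section{Algebras of compact type}
\label{sec:compact}

\begin{lemma}
  \label{lem:simple}
  Let $(\fk,\h,\m)$ be a cyclic triple with $\fk$ compact and simple.
  Then $\fk=\h+\m$ is a symmetric decomposition.
\end{lemma}

\begin{proof}
  Let $\langle\cdot,\cdot\rangle$ be minus the Killing form.  Split
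  its orthogonal complement $\h^\perp$ into the $\h$-modules
  $U_\lambda$, $\lambda>0$, on which
  $Q=\lambda\langle\cdot,\cdot\rangle$.  For $X\in U_\lambda$,
  $Y\in U_\mu$ and $Z\in U_\nu$, equation~\eqref{eq:graph} is
  \begin{equation}
    \label{eq:lmn}
    (\lambda+\mu+\nu)\langle[X,Y],Z\rangle=-2\Phi(X,Y,Z).
  \end{equation}
  Suppose $X\in U_\lambda^1$ is non-zero and put $C=\varphi X\ne0$.
  Then
  \[
    0=\langle X,C\rangle=\sum_Y\langle[X,Y],[C,Y]\rangle,
  \]
  where $Y$ runs over an orthonormal basis of $\fk$ adapted to $\h$,
  $U_\lambda^0$, $U_\lambda^1$ and the other~$U_\mu$.  The terms with
  $Y\in\h$ vanish.  By~\eqref{eq:lmn} and Lemma~\ref{lem:Phi}, a term
  with $Y\in U_\mu$ is $-2c\,Q([C,Y],[C,Y])/(\lambda+2\mu)$, with
  $c\in\{1,3\}$.  So $C$ commutes with $\h^\perp$, which
  generates~$\fk$, a contradiction.  Thus $\m=\h^\perp$, and
  \eqref{eq:lmn} gives $[\m,\m]\subset\h$.
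\end{proof}

\begin{proposition}
  \label{prop:compact}
  Let $(\fk,\h,\fv)$ be a cyclic triple with $\fk$ of compact type.
  Then $\ft=\fv^\h$ is Abelian, and $\fv$ is the orthogonal sum of
  $\ft$ and non-trivial irreducible $\h$-modules~$\q_a$.  With
  $\fl=\h+\ft$ and $\q=\sum\q_a$, the decomposition $\fk=\fl+\q$ is
  symmetric.  The spaces $\fk_a=\q_a+[\q_a,\q_a]$ are commuting ideals
  of two possible kinds:
  \begin{itemize}
  \item[\upshape I.] $\fk_a$ is simple and $\h$ projects onto
    $[\q_a,\q_a]$;
  \item[\upshape II.] $\fk_a=\s\oplus\s$, the diagonal is a simple
    ideal of $\h$, and $\q_a=\{(u,-u)\}$.
  \end{itemize}
  All other simple ideals of $\fk$ lie in~$\h$.
\end{proposition}

\begin{proof}
  Let $\fk_a$ be a simple ideal in which the projection $\h_a$ of $\h$
  is proper.  Apply Lemma~\ref{lem:ideal} to the complementary
  ideal~$\fj$.  By Lemma~\ref{lem:simple}, the space $\fb$ projects
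  isomorphically to the complement $\q_a$ in a symmetric decomposition
  $\fk_a=\h_a+\q_a$.  This is a non-trivial irreducible $\h$-module.
  For $X\in\fb$ we have $[X,\fj\cap\h]\subset\fb\cap\fj=0$.  On
  $\fj/(\fj\cap\h)$, the operator $\ad X$ is symmetric
  by~\eqref{eq:ideal}.  It is also semi-simple with imaginary
  spectrum, so $[X,\fj]=0$.  Thus $\fb\subset\fk_a+\z(\fk)$, and
  $\fb=[\h,\fb]=\q_a$.  In particular $\q_a$ lies in $\fv$ and is
  orthogonal to $\h_a+\fj$.

  Let $\fl'$ be the sum of $\z(\fk)$ and the projections of $\h$ to
  all the simple ideals of~$\fk$.  Then $\fv$ is the orthogonal sum of
  $\fv\cap\fl'$ and the above~$\q_a$.  The semi-simple part of $\fl'$
  is a sum of ideals $\s\otimes\bR^N$, one for each simple ideal $\s$
  of $\h$, with $\s$ embedded as $\s\otimes\mathbf 1$.  Here $\bR^N$
  has the componentwise product, with unit~$\mathbf 1$.  By Schur's
  lemma, $\fv$ meets this ideal in $\s\otimes\ker\ell$, for a linear
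  form with $\ell(\mathbf 1)=1$, and $Q$ is given by a semi-definite
  form $q$ on $\bR^N$ with kernel $\bR\mathbf 1$.
  Equation~\eqref{eq:cyclic} gives $q(x^2,x)=0$ on $\ker\ell$.  For
  $x=e_i-\ell(e_i)\mathbf 1$ this is $(1-2\ell(e_i))q(e_i,e_i)=0$.  So
  either $N=1$, or $N=2$ and $\ker\ell$ is spanned by $e_1-e_2$.

  Suppose $N=2$ and that the first copy of $\s$ lies in one of the
  proper subalgebras~$\h_a$.  The second copy does not lie in the same
  $\h_a$, as $\h$ projects onto it.  For $U=(u,-u)$ and $X,Y\in\q_a$,
  the cyclic sum is $Q(U,[X,Y])+2Q([U,X],Y)$.  Both terms are positive
  multiples of $\langle[u,X],Y\rangle$, for an invariant inner product
  on~$\fk_a$.  This is impossible, since $\h_a$ acts faithfully
  on~$\q_a$.  Hence for $N=2$ both copies are ideals of $\fk$, and we
  have a factor of kind~II.  What is left of $\fv$ is
  $\fv\cap\z(\fl')=\ft$.
\end{proof}

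\section{Reductive algebras}
\label{sec:reductive}

Throughout this section $(\g,\h,\m)$ is a cyclic triple with $\g$
reductive, and $\rho$ is a Euclidean representation of $\g$, faithful
on $\z(\g)$, with $\rho(\h)$ skew and $\rho(\m)$ symmetric.

\begin{proposition}
  \label{prop:red}
  There is an orthogonal splitting $\m=\ft_1+\q_0+\p_0$ such that
  \begin{itemize}
  \item[\upshape(i)] $\ft_1$ is Abelian and commutes with $\h$, the
    operators $\ad\ft_1$ preserve $Q$, and $\rho(\ft_1+\q_0)=0$;
  \item[\upshape(ii)] the decomposition $\g=(\h+\ft_1)+\q_0+\p_0$
    carries $\beta$ and $E$ satisfying \textup{(D1)}, \textup{(D2)}
    and \textup{(R1)}, which induce the given inner product on
    $\q_0+\p_0$.
  \end{itemize}
\end{proposition}

Let $B$ be the sum of the Killing form of $[\g,\g]$ and a negative
definite form on $\z(\g)$.  Choose a Cartan decomposition $\g=\fk+\p$
with $\h+\z(\g)\subset\fk$.  We apply Proposition~\ref{prop:compact}
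to $\fv=\m\cap\fk$ and keep its notation.  Note that
$\fk^\h=\z(\h)+\ft$.  Define $\h$-equivariant maps $A\colon\g\to\g$
and $F\colon\fk\to\p$ by
\[
  Q(x,y)=B(Ax,y),\qquad Q(X,P)=B(FX,P).
\]
Our first aim is to arrange that $\varphi(\p)=0$ and $F=0$.

\begin{lemma}
  \label{lem:fixed}
  The Cartan decomposition may be chosen so that $\varphi(\p^\h)=0$,
  $F(\fl)=0$ and
  \begin{equation}
    \label{eq:crit}
    \sum_jQ([P,U_j],U_j)=0\qquad\text{for all }P\in\p^\fl,
  \end{equation}
  where $(U_j)$ is an orthonormal basis of $\fk$ for $-B$.
\end{lemma}

\begin{proof}
  The centraliser $\g^\h=\z(\h)+\m^\h$ is stable under the Cartan
  involution, and so is reductive.  As $\z(\h)$ is central in it, the
  identity $\cyc Q([x,y],z)=0$ holds on all of~$\g^\h$.  On a standard
  basis of $\mathfrak{su}(2)$ this sum would be positive.  So $\g^\h$
  contains no $\mathfrak{su}(2)$, and its simple ideals are copies of
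  $\mathfrak{sl}(2,\bR)$.  The same identity shows that they are
  $Q$-orthogonal to each other and to $\fc_0=\z(\g^\h)$.  Hence $A$
  preserves each of them, and also~$\fc_0$.  In each copy choose a
  basis that is orthogonal for both $Q$ and~$B$.  After conjugating
  the Cartan decomposition by an element of the group generated by
  $[\g^\h,\g^\h]$, each of these basis vectors lies in $\fk$ or
  in~$\p$.

  For $P\in\fc_0\cap\p$, put
  $\Psi(P)=\sum_jQ(e^{\ad P}U_j,e^{\ad P}U_j)$.  The maps $e^{\ad P}$
  preserve the $B$-orthogonal complement of $\h$, where $Q$ is
  definite.  In the Cartan norm we have
  $|e^{\ad P}U|^2\geqslant2|[P,U]|^2$ for $U\in\fk$.  So $\Psi$ is
  proper and has a minimum.  Conjugating by the corresponding
  $e^{\ad P}$, which fixes $\h$ and $\g^\h$ pointwise, we may suppose
  that the minimum is at~$0$.  As $\p^\fl=\fc_0\cap\p$, this
  gives~\eqref{eq:crit}.

  Let $\fc$ be spanned by $\fc_0$ and one of the chosen basis vectors
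  from each $\mathfrak{sl}(2,\bR)$.  It is Abelian, contains $\z(\h)$,
  and is stable under $A$ and the Cartan involution.  For
  $Z\in\m^\h$, equation~\eqref{eq:cyclic} extends to arbitrary
  $X,Y\in\g$ and says that
  \begin{equation}
    \label{eq:AZ}
    \ad(AZ)+\{A,\ad Z\}=0.
  \end{equation}
  Let $A_{\gamma\alpha}$ be the block of $A$ from the weight space
  $\alpha$ of $\fc$ in $\g\otimes\bC$ to the weight space~$\gamma$.
  For $Z\in\fc\cap\m$ we get
  \[
    (\alpha+\gamma)(Z)\,A_{\gamma\alpha}=0\quad(\gamma\ne\alpha),
    \qquad 2\alpha(Z)A_{\alpha\alpha}=-\alpha(AZ).
  \]
  If $\alpha\ne0$, a weight vector $x$ has
  $B(Ax,\bar x)=Q(x,\bar x)>0$, so $A_{-\bar\alpha,\alpha}\ne0$.
  Weights are imaginary on $\fc\cap\fk$ and real on $\fc\cap\p$.  There
  are thus two possibilities for a non-zero weight:
  \begin{itemize}
  \item[(1)] $\alpha(\fc\cap\p)=0$.  Then $A_{\alpha\alpha}\ne0$, so
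    $\alpha(AZ)=0$ implies $\alpha(Z)=0$.
  \item[(2)] $\alpha(\fc\cap\p)\ne0$.  Then $-\bar\alpha\ne\alpha$, so
    $\alpha$ is real on $\fc\cap\m$.
  \end{itemize}
  Let $Z\in\fc\cap\m\cap\fk$.  Weights of the second sort vanish on
  $Z$, and so on~$AZ$.  Hence all weights kill the $\p$-component of
  $AZ$, which is therefore zero.  This shows that
  $Q(\fc\cap\fk,\fc\cap\p)=0$, and that $A$ preserves $\fc\cap\p$.

  Now let $P\in\fc\cap\p$ and $Z=P+\varphi P\in\fc\cap\m$.  Since
  $AZ=AP\in\fc\cap\p$, both (1) and (2) give that $\alpha(Z)$ is real.
  So all weights kill $\varphi P$, and $\varphi P\in\z(\g)$.  The
  commuting operators $\rho(Z)$ and $\rho(P)$ have real spectrum and
  their difference is skew.  Thus $\rho(\varphi P)=0$, and
  $\varphi P=0$.  Letting $\fc$ vary, we obtain $\varphi(\p^\h)=0$ and
  $Q(\ft,\p^\h)=0$.  As $F(\h)=0$ and $F(\ft)\subset\p^\h$, we have
  $F(\fl)=0$.
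\end{proof}

We fix this Cartan decomposition from now on.

\begin{lemma}
  \label{lem:phi}
  We have $\varphi(\p)=0$, that is, $\p\subset\m$.
\end{lemma}

\begin{proof}
  Let $\s$ be a simple ideal of~$\h$.  Choose a basis $(u_a)$ that is
  orthonormal for minus its Killing form, with structure
  constants~$c_{abc}$.  On $\Hom_\h(\s,\g)$ define
  \[
    (x*y)(u_c)=\sum_{a,b}c_{abc}[xu_a,yu_b],\qquad
    B(x,y)=\sum_aB(xu_a,yu_a),
  \]
  and similarly $Q(x,y)$.  The product is commutative, the inclusion
  $\mathbf 1$ is its unit, and $B(x*y,z)$ is totally symmetric.
  Contracting \eqref{eq:cyclic} with $c_{abc}$ gives
  \begin{equation}
    \label{eq:star}
    \cyc Q(x*y,z)=0,\qquad x,y,z\in\Hom_\h(\s,\m).
  \end{equation}
  For $y\in\mathcal P=\Hom_\h(\s,\p)$ we have
  $\varphi\circ y=\ell(y)\mathbf 1$, with $\ell$ linear.  By Schur's
  lemma and Lemma~\ref{lem:fixed}, it is enough to prove that
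  $\ell=0$.  Putting all three arguments of \eqref{eq:star} equal to
  $y+\ell(y)\mathbf 1$, we find
  \begin{equation}
    \label{eq:cubic}
    Q(y*y,y)+2\ell(y)Q(y,y)=0.
  \end{equation}
  Here $y*y\in\Hom_\h(\s,\fk)$, so we are done if this space is
  $\bR\mathbf 1$.

  Otherwise some $\q_a$ is isomorphic to $\s$ as an $\h$-module.  It
  is not of kind~I, for the isotropy representation determines a
  compact symmetric pair, and we would get $\fk_a\cong\s\oplus\s$.  So
  $\s$ is the diagonal in a factor of kind~II, and $\Hom_\h(\s,\fk)$
  is spanned by the inclusions $e_1$, $e_2$ of the two copies.  Put
  $e=e_1-e_2$ and $b_i=-B(e_i,e_i)>0$.  Let $L$ be the $B$-symmetric
  operator $y\mapsto e*y$ on~$\mathcal P$, and let
  $f=F\circ e\in\mathcal P$.  As $e*e=\mathbf 1$,
  equation~\eqref{eq:star} on $(e,e,y+\ell(y)\mathbf 1)$ gives
  \[
    \ell(y)\,Q(e,e)=-B(Lf,y).
  \]
  Also $y*y=-\sum_iB(e_i*y,y)e_i/b_i$, where
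  $e_{1,2}=(\mathbf 1\pm e)/2$.  So \eqref{eq:cubic} becomes
  \[
    \Bigl(\frac{B((L+1)y,y)}{b_1}+\frac{B((L-1)y,y)}{b_2}\Bigr)B(f,y)
    +\frac{8\,Q(y,y)}{Q(e,e)}\,B(Lf,y)=0.
  \]
  Suppose $\ell\ne0$, so that $Lf\ne0$.  Taking $y$ orthogonal to $f$
  for $B$, we see that $Lf=\gamma f$ with $\gamma\ne0$.  Taking $y=f$
  then shows that $|\gamma|<1$.

  To exclude this we use the uncontracted equation.  For $u,v\in\s$
  and $P\in\p$, equation~\eqref{eq:cyclic} on $(eu,ev,P+\varphi P)$ is
  \[
    B([eu,fv]-[ev,fu],P)=-2Q([\varphi P,eu],ev).
  \]
  The right-hand side depends on $u$ and $v$ only through $[u,v]$.
  Contracting with $c_{abc}$, we conclude that
  $[eu,fv]-[ev,fu]=2\gamma f[u,v]$.  Restrict this identity to a
  subalgebra $\s'\cong\mathfrak{su}(2)$ of $\s$, and contract it with
  the structure constants of~$\s'$.  The result is
  \[
    (C_1-C_2)f(u)=\gamma f(u),\qquad u\in\s',
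  \]
  where $C_i$ is the Casimir operator of $e_i(\s')$, which equals
  $j(j+1)/2$ in spin~$j$.  The space $f(\s')$ has spin $1$ for the
  diagonal copy of~$\s'$.  This occurs in a product of spins $j_1$ and
  $j_2$ only if $j_1-j_2\in\{0,\pm1\}$.  Hence $\gamma=0$ or
  $|\gamma|=\max(j_1,j_2)\geqslant1$, a contradiction.
\end{proof}

\begin{lemma}
  \label{lem:F}
  We have $F=0$, that is, $Q(\fk,\p)=0$.
\end{lemma}

\begin{proof}
  As $\p\subset\m$, equation~\eqref{eq:cyclic} with one argument in
  $\p$ gives
  \begin{equation}
    \label{eq:F}
    [X,FY]-[Y,FX]+F[X,Y]=0,\qquad X,Y\in\fv.
  \end{equation}
  Since $F(\fl)=0$, the map $F$ anti-commutes with $\ad\ft$, and
  $[X,FY]=[Y,FX]$ for $X,Y\in\q$.

  We claim that $F(\q_a)=0$ whenever $[\ft,\q_a]\ne0$.  Such a factor
  is of kind~I and Hermitian.  Let $I\in\z([\q_a,\q_a])$ act as its
  complex structure, and let $\ft$ act on it by $\chi I$, with
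  $0\ne\chi\in\ft^*$.  Write $I=C+Z$ with $C\in\z(\h)$ and $Z\in\ft$.
  For a $Q$-orthonormal basis $(X_j)$ of $\q_a$ we have
  $\sum[X_j,IX_j]=\kappa I$, with $\kappa>0$.  Summing
  \eqref{eq:cyclic} over the arguments $(X_j,IX_j,Z')$, for
  $Z'\in\ft$, gives
  \[
    \kappa\,Q(Z,Z')=-2\chi(Z')\dim\q_a.
  \]
  So $Z\ne0$ and $\chi(Z)<0$.  Now $F$ commutes with $C$ and
  anti-commutes with~$Z$.  Hence $[I,FX]=rF(IX)$ on $\q_a$, where
  $r=1-2\chi(Z)>1$.

  Let $\q^\pm$ be the $\pm i$-eigenspaces of $I$ in $\q_a\otimes\bC$.
  For $U\in\q^+$ and $U'\in\q^-$, the equal vectors $[U,FU']$ and
  $[U',FU]$ have the distinct $I$-eigenvalues $\pm i(1-r)$, so they
  vanish.  Thus $x=FU$ is killed by~$\q^-$.  The vectors
  $Y_j=X_j-iIX_j\in\q^+$ satisfy $\sum[Y_j,\bar Y_j]=2i\kappa I$.  In
  the unitary $\fk$-module $\p\otimes\bC$ this yields
  $\sum|[Y_j,x]|^2=-2\kappa r|x|^2$.  So $x=0$, as claimed.

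  It follows that $F[\fv,\fv]=0$.  By \eqref{eq:F} and
  $\h$-equivariance, $F$ is then a one-cocycle on~$\fk$.  As $\p$ is an
  orthogonal $\fk$-module without fixed vectors, $FX=[X,P]$ for some
  $P\in\p$, and necessarily $P\in\p^\fl$.  Equation~\eqref{eq:crit}
  now reads $\sum B(FU_j,FU_j)=0$.
\end{proof}

We next determine the metric on~$\p$.  Let $\g_i=\fk_{(i)}+\p_i$ be
the non-compact simple ideals of~$\g$.  The $\p_i$ are irreducible and
pairwise inequivalent $\fk$-modules.  The algebra $\fk_{(i)}$ acts
faithfully on $\p_i$, and its centre is either zero or spanned by a
complex structure.  We regard $A$ and the elements of $\fk$ as
operators on~$\p$.  For $X\in\fk$, define $\hat X\in\fk$ by
$Q(X,\cdot)=-B(\hat X,\cdot)$.  Equation~\eqref{eq:cyclic} with two
arguments in $\p$ is
\begin{equation}
  \label{eq:anti}
  \{A,X\}=\hat X\quad\text{on }\p,\qquad X\in\fv.
\end{equation}

\begin{lemma}
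  \label{lem:a}
  If $\q$ acts non-trivially on $\p_i$, there is a number $a_i>0$ with
  $\hat X=2a_iX$ on $\p_i$ for all $X\in\q$.
\end{lemma}

\begin{proof}
  From~\eqref{eq:anti} we get $[A,[X,Y]]=\{\hat X,Y\}-\{X,\hat Y\}$,
  and this vanishes if $[X,Y]\in\h$.

  On a factor $\q_a$ of kind~I, $\hat X$ is a fixed positive multiple
  of~$X$.  On a factor of kind~II write $X=u_1-u_2$, where $u_1$,
  $u_2$ are the two copies of $u\in\s$.  Then
  $\hat X=\nu_1u_1-\nu_2u_2$ with $\nu_1,\nu_2>0$.  For $Y=v_1-v_2$
  the above identity gives $(\nu_1-\nu_2)(u_1v_2-v_1u_2)=0$.  If both
  copies of $\s$ act non-trivially on $\p_i$, then $\p_i\otimes\bC$ is
  a sum of tensor products of two non-trivial modules.  On these
  $u\otimes v\ne v\otimes u$ for independent $u$ and~$v$, so
  $\nu_1=\nu_2$.

  Thus for each $\q_a$ acting non-trivially on $\p_i$, we have
  $\hat X=\nu_aX$ on $\p_i$, with $\nu_a>0$.  For two such factors and
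  $X\in\q_a$, $Y\in\q_b$, the identity gives $(\nu_a-\nu_b)XY=0$
  on~$\p_i$.  The span of $\q_b\p_i$ is a non-zero $\fk$-module, so it
  is~$\p_i$.  Hence some $XY$ is non-zero, and $\nu_a=\nu_b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
  Write $a$ for the operator that is $a_i$ on~$\p_i$.  The values
  $a_i$ not given by Lemma~\ref{lem:a} will be fixed shortly.
  Whatever they are, $A-a$ anti-commutes with~$\q$.

  Let $A^+$ be the average of $A$ over the closure of $\exp\ft$ in the
  orthogonal group of $\p$, and put $A^-=A-A^+$.  For $Z\in\ft$, the
  element $\hat Z\in\fk^\h$ commutes with~$\ft$.  Averaging
  \eqref{eq:anti} therefore gives
  \begin{equation}
    \label{eq:Apm}
    2A^+Z=\hat Z,\qquad\{A^-,Z\}=0.
  \end{equation}
  As $\ft$ normalises $\q$, both $A^+-a$ and $A^-$ anti-commute
  with~$\q$.  So $A^-$ commutes with $\h$ and anti-commutes
  with~$\fv$.  Its kernel $\p^+$ and its image $\p^-$ are thus sums of
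  modules~$\p_i$.  Put $\fk^-=[\p^-,\p^-]$.  Conjugation by $A^-$ on
  $\p^-$ is an involution $\sigma$ of $\fk^-$, equal to $+1$ on the
  projection of $\h$ and to $-1$ on that of~$\fv$.

  \emph{The numbers $a_i$.}  The space $[\ft,\q]\subset\q$ projects to
  both eigenspaces of $\sigma$, so it kills~$\p^-$.  Hence $\ft$ acts
  on $\p^-$ through $\z(\fk^-)$, and commutes with each $\q_a$ that
  acts non-trivially on~$\p^-$.  For these factors \eqref{eq:cyclic}
  gives $Q(\ft,\fk_a)=0$.  Every simple ideal of $\fk^-$ lies in such
  a $\fk_a$ or in~$\h$.  So for $Z\in\ft$, the element $\hat Z$ also
  acts on $\p^-$ through $\z(\fk^-)$.  Moreover, $\ft$ acts
  non-trivially on each $\p_i\subset\p^-$, for otherwise $A^-|_{\p_i}$
  would equal its own average, which is zero.  By~\eqref{eq:Apm},
  $A^+$ is a positive scalar on this~$\p_i$.  The scalar is $a_i$ when
  $\q$ acts non-trivially, and we take it as the definition of $a_i$
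  otherwise.  Thus
  \begin{equation}
    \label{eq:minus}
    A-a=A^-\quad\text{and}\quad\hat Z=2aZ\quad\text{on }\p^-,\qquad
    Z\in\ft.
  \end{equation}
  If $\p_i\subset\p^+$ is killed by $\q$, then $A|_{\p_i}$ commutes
  with $\fl$ and, by~\eqref{eq:anti}, with~$\q$.  So it is a scalar,
  which we take as~$a_i$.

  Let $\beta=a_iB$ on~$\g_i$.  On the compact simple ideals of $\g$,
  the formulas for $\hat X$ in the proof of Lemma~\ref{lem:a} let us
  choose $\beta$ as a positive multiple of $B$ so that
  \begin{equation}
    \label{eq:beta}
    Q(X,\cdot)=-2\beta(X,\cdot)
  \end{equation}
  for all $X\in\q$.  For the moment put $\beta=B$ on $\z(\g)$.

  \emph{The splitting of $\ft$.}  Let $\ft^+$ be the kernel of the
  action of $\ft$ on $\p^-$, and $\ft^-$ its orthogonal complement
  in~$\ft$.  Let $\z_\pm$ be the eigenspaces of $\sigma$ in
  $\z(\fk^-)$.  We claim that $\ft^-=\z_-$ and that \eqref{eq:beta}
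  holds on this space too.

  Write $Y\in\z(\fk^-)$ as $C+Z$, with $C\in\z(\h)$ and $Z\in\ft$.
  By~\eqref{eq:minus}, we have $Q(Y,\cdot)=-2\beta(Y,\cdot)$ on~$\ft$.
  In particular $Z\in\ft^-$.  If $Y\in\z_+$, then $Z$ kills $\p^-$ and
  so is zero.  Thus $\z_+\subset\h$ and $\beta(\z_+,\ft)=0$.  If
  $Y\in\z_-$, then $Z$ acts on $\p^-$ as $Y$ does.  So $\ft$ projects
  onto $\z_-$, and $\beta(\z_+,\z_-)=0$.  As the projection of $\h$ to
  $\z(\fk^-)$ lies in $\z_+$, we get $\beta(\z_-,\h)=0$.  Both forms
  vanish on $\z_-\times\q$, so \eqref{eq:beta} holds for $X=Y\in\z_-$.

  For such a $Y$ we now have $\hat Z=\hat Y\in\z(\fk^-)$.  By
  \eqref{eq:Apm}, $Z$ kills~$\p^+$.  It kills $\q$ as well, since
  $2Q([Z,X],X')=-Q(Z,[X,X'])=0$ for $X,X'\in\q$.  Hence $C=Y-Z$ is
  central in~$\g$.  The commuting operators $\rho(Y)$ and $\rho(C)$
  have imaginary spectrum and their difference is symmetric, so they
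  are equal.  But $\rho(Y)$ lies in a semi-simple algebra centralised
  by $\rho(C)$, so both vanish, and $C=0$.  Thus $\z_-\subset\ft^-$.
  Equality holds because $\ft^-$ projects injectively to~$\z_-$.

  \emph{The centre.}  Put $\fa=\m\cap\z(\g)\subset\ft^+$, and let
  $\ft_1$ be its orthogonal complement in~$\ft^+$.  Let
  $D=[\m,\m]_\m$.  For $X,Y\in\m$, the operator $\rho([X,Y]_\m)$ is
  both symmetric and skew, so $\rho(D)=0$.  By~\eqref{eq:cyclic}, an
  element $Z\in\ft$ is orthogonal to $D$ exactly when $\ad Z$ is
  symmetric on $\g/\h$, that is, when $Z\in\fa$.  As $D$ is stable
  under $\h$ and the Cartan involution, it contains its orthogonal
  projection to~$\ft$.  Hence $\ft_1+\ft^-\subset D\subset\ker\rho$.
  Also $\rho(\q)=0$, because $\q\subset[\fk,\fk]$ acts symmetrically
  with imaginary spectrum.  The operators $\ad\ft_1$ kill $\fl$, are
  skew on $\q$ and commute with $A$ on $\p$, so they preserve~$Q$.

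  Finally set $\q_0=\q+\ft^-$ and $\p_0=\p+\fa$.  Redefine $\beta$ on
  $\z(\g)$ as the orthogonal sum of $Q$ on $\fa$ and a negative
  definite form on $\z(\g)\cap(\h+\ft_1+\q_0)$.  The space
  $[\q,\q]\subset\fl$ is $Q$-orthogonal to $\fa$ and to $\ft^-$, so it
  lies in $\h+\ft_1$.  With~\eqref{eq:beta}, this gives the
  decompositions in (D1) and~(D2).  Put $E=a^{-1}A-1$ on $\p$ and
  $E=0$ on~$\fa$.  Then $Q=\beta((1+E)\cdot,\cdot)$ on~$\p_0$, and $E$
  commutes with $\h+\ft_1$ and anti-commutes with~$\q_0$.  It is
  invertible on $\p^-$ and vanishes on each $\p_i$ killed by~$\q_0$,
  which is~(R1).
\end{proof}

\section{The classification}
\label{sec:class}

We can now prove Theorem~\ref{thm:main}.  By Lemmas~\ref{lem:jacobi}
and~\ref{lem:periods} and the facts recalled in
Section~\ref{sec:cyclic}, we have to show that each cyclic model comes
from a reduced datum and that this datum is unique.  The assertion
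about $\T_2$ is then clear, since $\g_0$ is unimodular and $V+W$ is a
nilpotent ideal.

\begin{proof}[Proof of existence]
  Let $(\g,\h,\m)$ be the transvection triple of a cyclic model.
  Proposition~\ref{prop:nil} provides $(\bar\g,\h,\fb)$, $\rho$, $V$,
  $W$ and~$J$.  Proposition~\ref{prop:red} then splits $\fb$ as
  $\ft_1+\q_0+\p_0$.  We take $\g_0=\bar\g$, with isotropy algebra
  $\h_0=\h+\ft_1$, and keep~$V$.  We enlarge $W$ to $W+\ft_1'$, where
  $\ft_1'$ is an isometric copy of $\ft_1$ with trivial action, and
  put $J_{Z'}=Z$ for $Z\in\ft_1$.  Then (D1)--(D3) hold, and $J$ has
  values in $\z(\h_0)$.

  Let $\pi\colon\g\to\ft_1$ be the $Q$-orthogonal projection.  For
  $Z\in\ft_1$, equation~\eqref{eq:AZ} and the skew-symmetry of $\ad Z$
  give $Q(Z,[x,y])=-2Q([Z,x],y)$ on~$\bar\g$.  Both sides vanish if
  $x$ or $y$ lies in~$\n$.  So the bracket that \eqref{eq:model}
  defines on $\g+\ft_1'$ is $[x,y]+\pi([x,y])'$, with $\ft_1'$
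  central.  This is a Lie bracket, so (D4) holds by
  Lemma~\ref{lem:jacobi}.  The map $x\mapsto x+\pi(x)'$ is a
  homomorphism from $\g$ to the new algebra.  It sends $\h$ into
  $\h_0$, and sends $\m$ isometrically onto the new complement.  Hence
  the two triples have the same model.

  Conditions (R1) and (R2) come from the two propositions, and
  $\h_0=\hol+\ft_1$.  Let $\fj$ be the kernel of the action of $\h_0$
  on the new complement.  It is an ideal meeting $\h$ trivially, and
  $[\h_0,\h_0]\subset\h$, so it is central in~$\h_0$.  Thus $\fj$ lies
  in $\z(\bar\g)\cap\ker\rho=0$, and (R3) holds.
\end{proof}

\begin{proof}[Proof of uniqueness]
  We recover a reduced datum from its model.  Write
  $\fa=\p\cap\z(\g_0)$, $\p'=\p\cap[\g_0,\g_0]$ and $W^J$ for the
  graph of~$J$, so that $\m=\q+\p'+\fa+V+W^J$.  The transvection
  algebra $\g'$ is an ideal of~$\g$.  It contains $W_\alpha$ for
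  $\alpha\ne0$, so (R3) gives $\g=\g'+W_0$, with $W_0$ central.

  Pull the Killing form of $\g'/\rad\g'=[\g_0,\g_0]$ back to~$\m$.
  The sum of its positive eigenspaces relative to $Q$ is~$\p'$.  The
  ideal $[\g',\rad\g']=[\g,\rad\g]$ lies between $V$ and $V+W$.
  By~(R2), $V$ is the orthogonal complement, in this ideal, of the
  one-dimensional ideals of $\g'$ that it contains.  So $\p'$ and $V$
  are determined.

  We claim that $\fa+W^J$ is the set of $\hol$-fixed vectors $X\in\m$,
  orthogonal to $\p'+V$, with $Q([X,P],P)=0$ for all $P\in\p'$.
  Elements of $\fa+W^J$ have these properties.  Suppose that $U\in\q$
  has them.  For $U'\in\q$, let $C$ be the bracket of $U$ and $U'$
  in~$\g_0$.  In $\g$ we have $[U,U']_\h=C-J_{\omega(U,U')}$, so
  \[
    0=Q([[U,U']_\h,U],U')=-2\beta(C,C)+\tfrac12|\omega(U,U')|^2.
  \]
  Thus $U$ commutes with $\q$, and so $U\in\z(\fk)$.  Also
  $0=Q([U,P],P)=\beta(EUP,P)$, and $EU=-UE$ is symmetric.  So $U$
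  kills $E\p$, and $U=0$ by~(R1).  This proves the claim and
  determines~$\q$.

  By~(R2), $W^J$ consists of the elements of $\fa+W^J$ whose adjoint
  action on $\g'$ has imaginary spectrum.  This determines $W^J$
  and~$\fa$.  The operator $\ad J_w$ kills $W^J$, and on $\q+\p+V$ it
  is the orthogonal projection of $\ad(w+J_w)$.  Using (R3), we thus
  recover $\h\subset\mathfrak{so}(\m)$, the algebra $\g=\h+\m$, the
  ideal $V+W$, the quotient $\g_0=\h+\q+\p$, its two modules and~$J$.

  By~(R1), we have $\q\subset[\g_0,\g_0]$.  The relation
  $Q(U,\cdot)=-2\beta(U,\cdot)$, $U\in\q$, fixes $\beta$ on each
  simple ideal to which $\q$ projects non-trivially.  On the other
  non-compact simple ideals and on $\fa$, condition (R1) gives $E=0$,
  so $\beta$ is fixed by~$Q|_\p$.  Lastly, $\beta$ and $Q$
  determine~$E$.
\end{proof}

\section{Consequences}
\label{sec:cons}

We first make the conditions on $E$ and $J$ explicit.  Write $\theta$
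for the involution in~(D1).  A \emph{block} is a non-compact
semi-simple algebra $\g'=\fk'+\p'$ with an involution
$\tau\ne1,\theta$ that commutes with $\theta$ and preserves no proper
non-zero ideal.  Thus $\g'$ is simple, or is a sum of two simple
ideals exchanged by~$\tau$.  Blocks correspond to the irreducible
non-Riemannian semi-simple symmetric pairs, listed by
Berger~\cite{Berger}.

\begin{proposition}
  \label{prop:blocks}
  In a reduced datum, the ideal generated by $E\p$ is a sum of blocks.
  On each of them $\tau$ preserves $\beta$ and induces the
  decomposition $\fk'=(\h\cap\fk')+(\q\cap\fk')$, and $E=s\tau$ with
  $0<s<1$.  Every block and every such $s$ occur.

  For $w\in W_0$, condition \textup{(D4)(b)} says the following.  In a
  non-compact simple ideal $\fk_{(i)}+\p_i$ with $E\p_i=0$, the
  component of $J_w$ is central in~$\fk_{(i)}$.  In a block, the
  component of $J_w$ is zero unless $(\g',\h\cap\g')$ is one of
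  \begin{gather*}
    \bigl(\mathfrak{su}(a+b,c),\
      \s(\mathfrak u(a)+\mathfrak u(b)+\mathfrak u(c))\bigr),\qquad
    \bigl(\mathfrak{so}(2n,2),\ \mathfrak u(n)+\bR\bigr),\\
    \bigl(\mathfrak{so}^*(2n),\ \mathfrak u(n-1)+\bR\bigr),\qquad
    \bigl(\mathfrak e_{6(-14)},\ \mathfrak{so}(8)+\bR^2\bigr),
  \end{gather*}
  with $\h\cap\g'$ the centraliser of two minuscule coweights.  In
  these cases it acts on $\p'$ as any multiple of $(3-s\tau)I$, where
  $I$ is the invariant complex structure.
\end{proposition}

\begin{proof}
  Let $\tau$ denote the involution of $\fk$ defined by $\fk=\h+\q$.
  Then $E\ad X=\ad(\tau X)E$.  So $E$ maps each $\p_i\subset E\p$ onto
  some $\p_j$, and $E^2$ is a scalar $s^2$ on $\p'=\p_i+\p_j$.  The
  involution $\tau$ preserves the kernel of the action on $\p'$, and
  hence its $\beta$-orthogonal complement $\fk'=[\p',\p']$.  Extend
  $\tau$ to $\p'$ by~$E/s$.  It then preserves $\beta$ and the action
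  of $\fk'$ on~$\p'$.  The bracket on $\p'$ is the $\beta$-adjoint of
  this action, so $\tau$ is an automorphism of $\fk'+\p'$.  By~(R1),
  $\q$ acts non-trivially on~$\p'$.  So $\tau\ne1,\theta$, both
  eigenvalues $\pm s$ of $E$ occur, and $s<1$.  Conversely, a block
  with its Killing form, $E=s\tau$ and $V=W=0$ is a reduced datum.

  Condition (b) says that the skew operator $(3+E)\ad J_w$ commutes
  with all of~$\fk$.  Equivalently, on each $\p_i$ it is given by an
  element of $\z(\fk_{(i)})$.  This settles the case $E\p_i=0$.  On a
  block, call this operator~$I$.  It commutes with $\tau$, and
  $(9-s^2)\ad J_w=(3-s\tau)I$.  So the requirement is that $\tau I$
  come from~$\fk'$.  If $I\ne0$, this forces $\g'$ to be simple, and
  we may scale $I$ to be a complex structure.  Then
  $I_\pm=(\tau I\pm I)/2$ are distinct, non-zero, commuting elements
  of~$\fk'$.  Each compact root is a difference of two positive
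  non-compact ones.  So $(I_+,I_-)/i$ takes only the values $0$,
  $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$ on the roots.  That is, $I_\pm$
  are two distinct minuscule coweights in a common Weyl chamber.
  Conversely, each such pair of coweights defines $I$, $\theta$
  and~$\tau$.  Pairs of minuscule nodes occur only in the diagrams
  $A_n$, $D_n$ and $E_6$, and they give the list.
\end{proof}

Condition (D4)(a) may be read on each irreducible summand of $V$ on
which $J_w\ne0$.  If $\alpha\ne0$, then $J_w$ commutes with $\g_0$,
and the condition is that $\p$ act by the scalars~$\alpha/2$.  If
$\alpha=0$, then $J_w^2$ commutes with $\g_0$, so $J_w$ is a multiple
of a complex structure that commutes with $\fk$ and anti-commutes
with~$\p$.  Either $\p$ acts trivially, or the summand defines a
holomorphic totally geodesic map to a Siegel upper half-space.  Such
representations were classified by Satake~\cite{Satake}.

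\begin{proof}[Proof of Corollary~\ref{cor:geom}]
  Take the reduced datum of the structure.  If $\p\ne0$, then by~(R2)
  some $\ad P$, $P\in\p$, has a non-zero real eigenvalue on $\g$, and
  so on the isometry algebra of~$M$.  By the theorem of Guivarc'h and
  Jenkins~\cite{Guivarch,Jenkins}, a connected Lie group has
  exponential growth unless all operators $\ad X$ have imaginary
  spectrum.  The connected isometry group acts transitively with
  compact isotropy, so $M$ has exponential volume growth.

  If $\p=0$, then $W=W_0$.  Replace $\m$ by $\q+V+\{w-2J_w\}$.  For
  $x,y\in\q+V$ we have $[x,y]\in\h+W$ and
  \[
    Q([x,y],w-2J_w)=-2Q([J_w,x],y)=Q([w-2J_w,x],y).
  \]
  All other components of $Q([\cdot,\cdot],\cdot)$ vanish.  So this
  tensor is totally skew on the new complement, and $M$ is naturally
  reductive.

  In this case (R1) gives $\q\cap\z(\fk)=0$, so the simply-connected
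  symmetric space $N$ of $(\fk,\h)$ is compact.  By the proof of
  Lemma~\ref{lem:periods}, $M$ is a principal $W/\Gamma$-bundle over
  $N\times V$.  The horizontal space is $\q+V$, and the curvature is
  $\omega$ up to sign.  Thus $M$ is compact exactly when $V=0$ and
  $W/\Gamma$ is a torus.

  Conversely, let $M$ be a torus bundle as in the statement, with base
  given by the effective symmetric pair $\fk=\h+\q$.  Let $W$ be the
  Lie algebra of the torus.  A parallel two-form on the base is a
  combination of the K\"ahler forms of its Hermitian factors.  So the
  curvature has the form~\eqref{eq:model} for some
  $J\colon W\to\z(\h)$.  This is a datum with $\p=V=0$, and its
  periods lie in the lattice of the torus.  The resulting manifold is
  a bundle over the same base with the same curvature, so $M$ is
  everywhere locally isometric to it.  Both are complete and
  simply-connected, and hence they are isometric.
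\end{proof}

Nilmanifolds have polynomial growth, so the corollary includes the
natural reductivity of simply-connected cyclic nilmanifolds proved
in~\cite{WYZ}.

\end{document}
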